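# The antipode of a measured quantum groupoid through square-integrable vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of F. Lesieur's theorem that a measured quantum groupoid has a fundamental pseudo-multiplicative unitary and an antipode with polar decomposition. Both come from one family of bounded operators, which intertwine the right and the left regular corepresentations. The proof uses no unbounded operator on a relative tensor product. It is valid for every normal semi-finite faithful weight on the basis.

## 1. Introduction

### 1.1. History

J. Kustermans and S. Vaes [KV1, KV2] showed that a co-product with left and right Haar weights determines a multiplicative unitary and an antipode $S=R\tau_{-i/2}$. F. Lesieur [L1, L2] extended this to the Hopf bimodules of J.-M. Vallin and M. Enock [Va, EV].

Two steps are hard: the surjectivity of the fundamental isometry, and the construction of a closed involution $G$ implementing the antipode. In [L1], the first comes from a reciprocity law, which is a weak limit of infinite sums. For the second, the closability of $G$ is deduced from that of a relative tensor product of Tomita operators, using a quasi-invariant weight on the basis. The commutation relations of $G$ then require a series expansion for products of slices, and further tensor products of unbounded operators.

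Enock [E1, E2] follows the same method under a weaker hypothesis on the weight. For quantum groups, A. Van Daele [VD] gave a more direct treatment, in which the involution is defined by an approximation property and surjectivity still rests on Kustermans' trick. This was adapted in [KD] to a subclass of quantum groupoids.

### 1.2. Aims and methods

We prove the antipode theorem which closes Section 4 of [L1], together with the two theorems on which it rests: the fundamental isometry is the adjoint of a pseudo-multiplicative unitary, and its slices span the von Neumann algebra. These are Theorems 4.8, 3.8 and 4.6 below. No result of [L1] is used. The modulus and the scaling operator are derived in [L1] from the antipode, and we do not go back over that derivation.

A square-integrable vector $\eta$ of a corepresentation gives a bounded intertwiner $C_\eta$ into the left regular corepresentation. We use this twice.

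- It holds before any unitarity is known. Applied to the adjoint of the right fundamental isometry, which is automatically surjective, it shows that the left one is surjective.
- We define $G$ by $G\,C_\eta\xi=C_\xi\eta$, for all unitary corepresentations at once. Closability is then one computation of a scalar product. The commutation relations hold because corepresentations can be tensored.

The limits, series expansions and unbounded tensor products mentioned above all disappear. So does the approximation property of [VD] when the basis is $\mathbb C$.

Several ingredients are borrowed. The isometry and formula (3.3) are those of [L1]. The elements $a^*b$ of Lemma 3.6, the final comparison of ranges in Theorem 3.7 and the idea of decomposing $G$ come from [KV1]. The use of Takesaki's theorem comes from [KV2]. The graph of the involution is also stable under multiplication by construction in [VD], and corepresentations supply the domain of the antipode in [VV]. Natural families of unitaries, and the way they give the pentagon, appear in [PR, MR]. Corepresentations of measured quantum groupoids are studied in [E2]. Intertwiners from square-integrable vectors are classical for groups, and appear in [BM] for quantum groups whose theory is already established. The argument with a periodic entire function is a standard one in modular theory.

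### 1.3. Plan

Section 2 lists the general tools. Section 3 constructs the unitary and Section 4 the antipode. Each of these two sections ends with a theorem collecting its results.

## 2. Recalls

Let $N$ be a von Neumann algebra with a normal semi-finite faithful (n.s.f.) weight $\nu$. Modules are Hilbert spaces with normal unital actions. Scalar products are linear in the first variable. For operators, "weak" means $\sigma$-weak.

### 2.1. Relative tensor product [C, Sa, T]

For a right $N$-module $X$, let $X_r$ be the dense subspace of vectors $\xi$ such that $\|\xi n^*\|\le k\|\Lambda_\nu(n)\|$ for some $k$ and all $n\in\mathcal N_\nu$. For a left module $Y$, define $Y_l$ by the condition $\|n\eta\|\le k\|\Lambda_\nu(n)\|$.

The symbol $X\otimes Y$ always denotes the relative tensor product over $\nu$. It is associative, and functorial for bounded module maps. For $\xi\in X_r$ and $\eta\in Y_l$ there are bounded operators
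$$\lambda_\xi:Y\to X\otimes Y,\ \eta'\mapsto\xi\otimes\eta',\qquad \rho_\eta:X\to X\otimes Y,\ \xi'\mapsto\xi'\otimes\eta .$$
In particular, if a subset of $X_r$ is total in $X$, the ranges of the corresponding $\lambda_\xi$ are total. We use the following facts and their mirror images.

**(a)** The operator $\lambda_{\xi'}^*\lambda_\xi$ is the action of an element $\langle\xi,\xi'\rangle\in N$ which does not depend on $Y$. We have $\nu(\langle\xi,\xi\rangle)=\|\xi\|^2$, and $\|\langle\xi,\xi\rangle\|^{1/2}$ is the best constant $k$. If $X$ is faithful, these elements span a weakly dense subspace of $N$. In that case, $\xi\otimes\eta=0$ for all $\xi\in X_r$ implies $\eta=0$.

**(b)** There is a *basis* $(\xi_i)$ in $X_r$: the $\lambda_{\xi_i}$ are partial isometries and $\sum_i\lambda_{\xi_i}\lambda_{\xi_i}^*=1$ [EN, 2.2].

**(c)** If $n$ is entire for $\sigma^\nu$, then $\lambda_\xi\, n=\lambda_{\xi\sigma^\nu_{i/2}(n)}$.

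**(d)** Unitaries on $X$ and on $Y$ which both implement $\sigma_t^\nu$ preserve $X_r$ and $Y_l$, and have a unitary tensor product. An anti-unitary involution $I$ of a bimodule $X$ with $I(n\xi)=(I\xi)n^*$ exchanges $X_l$ and $X_r$, and $\xi\otimes\eta\mapsto I\eta\otimes I\xi$ is then anti-unitary.

Call a subset of $X_r$ *generating* if it is total in $X$ and stable under the right action of entire elements. Define generating subsets of $Y_l$ in the same way.

**Lemma 2.1.** *If $\mathcal D\subset X_r$ is generating, the weakly closed span $L$ of $\{\lambda_\xi:\xi\in\mathcal D\}$ contains $\lambda_\xi$ for every $\xi\in X_r$. The same holds for $\rho$.*

*Proof.* By (c), $LN\subset L$. So $LL^*$ spans a $*$-algebra on $X\otimes Y$. It is non-degenerate because $\mathcal D$ is total, so its weak closure contains $1$. Finally $LL^*\lambda_\xi\subset LN\subset L$. ∎

### 2.2. Operator-valued weights [EN, §10], [St]

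Let $M$ be a von Neumann algebra in standard form on $H$, with conjugation $J$. The GNS space of every n.s.f. weight on $M$ is identified with $H$. Let $\alpha:N\to M$ be a normal unital embedding and $T$ an n.s.f. operator-valued weight from $M$ to $\alpha(N)$.

Write $\Lambda,\Delta,\sigma$ for the objects attached to $\Phi=\nu\circ\alpha^{-1}\circ T$. Then $\sigma_t\alpha=\alpha\sigma^\nu_t$ and $T\sigma_t=\sigma_tT$. Let $F$ be the space $H$ with left action $\alpha$ and right action $\hat\beta(n)=J\alpha(n^*)J$.

The left ideal $\mathfrak n=\mathcal N_\Phi\cap\mathcal N_T$ is weakly dense. The set $\Lambda(\mathfrak n)$ is generating in $F_r$, and $J\Lambda(\mathfrak n)$ is generating in $F_l$. For $a,e\in\mathfrak n$ and entire $n\in N$,
$$JeJ\Lambda(a)=aJ\Lambda(e),\qquad \alpha(\langle\Lambda(a),\Lambda(e)\rangle)=T(e^*a),\tag{2.1}$$
$$\Lambda(a\alpha(n))\otimes\eta=\Lambda(a)\otimes n\eta,\qquad \xi\otimes J\Lambda(e\alpha(n^*))=\xi n\otimes J\Lambda(e).\tag{2.2}$$

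The Tomita algebra $\mathcal T$ consists of the entire elements $a$ such that $\sigma_z(a)\in\mathfrak n\cap\mathfrak n^*$ for all $z$. It is a weakly dense $*$-algebra, $\Lambda(\mathcal T)$ is dense, and
$$\Lambda(\sigma_z(a))=\Delta^{iz}\Lambda(a),\qquad J\Lambda(a)=\Lambda(\sigma_{i/2}(a)^*)\qquad(a\in\mathcal T).$$
Let $\mathcal T^2$ be the span of the products of two elements of $\mathcal T$. Then $\Lambda(\mathcal T^2)=J\Lambda(\mathcal T^2)$ is generating in both $F_r$ and $F_l$.

For $a\in\mathcal T$, the number $\|T(\sigma_z(a)^*\sigma_z(a))\|$ depends only on $\operatorname{Im}z$. It is bounded on horizontal strips, by (a) and the three lines theorem applied to $z\mapsto\Lambda(\sigma_z(a))n^*$, $n\in\mathcal N_\nu$.

We also need Takesaki's theorem [St, 10.1]. Let $A\subset M$ be a $\sigma$-invariant von Neumann subalgebra on which $\Phi$ is semi-finite. Let $P$ be the projection onto the closure of $\Lambda(A\cap\mathcal N_\Phi)$. Then there is a conditional expectation $\mathcal E:M\to A$ with $\mathcal E(x)P=PxP$. In particular, $P=1$ implies $A=M$.

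### 2.3. Fiber product and slice maps [EV]

Let $\beta:N\to M$ be a normal unital injective $*$-anti-homomorphism whose range commutes with $\alpha(N)$. Every $M$-module $K$, and $H$ in particular, is an $N$-bimodule through $\alpha$ and $\beta$.

The fiber product $M\star M$ is the commutant, on $H\otimes H$, of the operators $x\otimes y$ with $x,y\in M'$. It acts normally on $K\otimes K'$ for all $M$-modules $K,K'$. Tensor products of $M$-linear maps intertwine these actions.

A family of operators $y_K\in B(K)$ commuting with all bounded $M$-linear maps is the action of a unique element of $M$, by the bicommutant theorem. For example, if $Z\in M\star M$ and $v,w\in K_r$, the operators $\lambda_w^*Z\lambda_v$ on the modules $K'$ define the slice $(\omega_{v,w}\star\mathrm{id})(Z)\in M$.

## 3. Fundamental pseudo-multiplicative unitary

### 3.1. Definitions

We fix a *Hopf bimodule* $(N,M,\alpha,\beta,\Gamma)$. This means that $\Gamma:M\to M\star M$ is a normal co-associative $*$-homomorphism with $\Gamma(\alpha(n)\beta(m))=\alpha(n)\otimes\beta(m)$. Through $\Gamma$, the bimodule $K\otimes K'$ is an $M$-module. Co-associativity says that $(K\otimes K')\otimes K''$ and $K\otimes(K'\otimes K'')$ are the same $M$-module. We put
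$$x_{v,w}=\lambda_w^*\Gamma(x)\lambda_v\in M\qquad(x\in M,\ v,w\in K_r).$$

We also fix n.s.f. operator-valued weights $T_L$ from $M$ to $\alpha(N)$ and $T_R$ from $M$ to $\beta(N)$, which are *left* and *right invariant*:
$$(\mathrm{id}\star T_L)\Gamma(x)=T_L(x)\otimes1,\qquad (T_R\star\mathrm{id})\Gamma(y)=1\otimes T_R(y)$$
for $x\in\mathcal M_{T_L}^+$ and $y\in\mathcal M_{T_R}^+$. The weight $\nu$ is arbitrary, and the notation of 2.2 refers to $T=T_L$. Taking slices, left invariance reads
$$T_L(x_{v,v})=\lambda_v^*(T_L(x)\otimes1)\lambda_v,\quad\text{whence}\quad\Phi(x_{v,v})=(T_L(x)v|v).\tag{3.1}$$

**Definition 3.1.** A *corepresentation* is an $N$-bimodule $X$ with contractive bimodule maps $c_K=c^X_K:X\otimes K\to K\otimes X$, one for each $M$-module $K$, such that:

1. $c_{K'}(1\otimes s)=(s\otimes1)c_K$ for every bounded $M$-linear $s:K\to K'$ (naturality);
2. $c_{K\otimes K'}=(1\otimes c_{K'})(c_K\otimes1)$ (multiplicativity).

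It is *unitary* if every $c_K$ is. An *intertwiner* is a bounded bimodule map $s:X\to Y$ with $c^Y_K(s\otimes1)=(1\otimes s)c^X_K$ for all $K$.

For $\xi\in X_r$ and $\eta\in X_l$, naturality shows that the operators $\rho_\eta^*c_K\lambda_\xi$ define an element $c(\xi,\eta)$ of $M$. We call it a *coefficient* of $X$.

### 3.2. Construction of the fundamental isometry

The bimodules $F$ and $H$ have the same left action, so $K\otimes F=K\otimes H$ as Hilbert spaces. The operators $1\otimes JeJ$, $e\in\mathfrak n$, commute with $\Gamma(M)$ on this space. They have no common kernel, because $\mathfrak n$ is weakly dense. We can therefore cancel them from an identity which holds for all $e$.

**Proposition 3.2.** *For each $M$-module $K$ there is an isometry $U_K:F\otimes K\to K\otimes F$ such that, for every basis $(w_i)$ in $K_r$,*
$$U_K(\Lambda(a)\otimes v)=\sum_iw_i\otimes\Lambda(a_{v,w_i})\qquad(a\in\mathfrak n,\ v\in K_r).\tag{3.2}$$
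*For $a,e\in\mathfrak n$, $v,w\in K_r$ and $x\in M$, we have $a_{v,w}\in\mathfrak n$ and*
$$(1\otimes JeJ)U_K\lambda_{\Lambda(a)}=\Gamma(a)\rho_{J\Lambda(e)},\tag{3.3}$$
$$\lambda_w^*U_K(\Lambda(a)\otimes v)=\Lambda(a_{v,w}),\tag{3.4}$$
$$U_K(x\otimes1)=\Gamma(x)U_K.\tag{3.5}$$

*Proof.* Since $a_{v,w}^*a_{v,w}\le\|\lambda_w\|^2(a^*a)_{v,v}$, formula (3.1) gives $a_{v,w}\in\mathfrak n$. The terms of (3.2) are orthogonal, and the sum of their squared norms is
$$\sum_i\Phi(a_{v,w_i}^*a_{v,w_i})=\Phi((a^*a)_{v,v})=(T_L(a^*a)v|v)=\|\Lambda(a)\otimes v\|^2 .$$
Polarizing in $v$ and then in $a$, we obtain an isometry. By (2.1),
$$(1\otimes JeJ)U_K(\Lambda(a)\otimes v)=\sum_i\lambda_{w_i}a_{v,w_i}J\Lambda(e)=\Gamma(a)(v\otimes J\Lambda(e)).$$
This is (3.3), and it shows that $U_K$ does not depend on the basis. Applying $\lambda_w^*$ and cancelling $JeJ$ gives (3.4). Replacing $a$ by $xa$ in (3.3) and cancelling gives (3.5). ∎

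**Proposition 3.3.** *The maps $c^F_K=U_K$ make $F$ a corepresentation.*

*Proof.* Naturality follows from (3.3), and left $N$-linearity from (3.5). For right linearity, replace $e$ by $e\alpha(n^*)$ in (3.3), with $n$ entire, and use (2.2).

For multiplicativity, let $v,w\in K_r$ and $v'\in K'_l$. By (3.4) and (3.3),
$$\begin{aligned}
&\lambda_w^*(1\otimes1\otimes JeJ)(1\otimes U_{K'})(U_K\otimes1)(\Lambda(a)\otimes v\otimes v')\\
&\qquad=(1\otimes JeJ)U_{K'}(\Lambda(a_{v,w})\otimes v')=\Gamma(a_{v,w})(v'\otimes J\Lambda(e))\\
&\qquad=\lambda_w^*\,a\,(v\otimes v'\otimes J\Lambda(e)),
\end{aligned}$$
where $a$ acts on $K\otimes(K'\otimes H)=(K\otimes K')\otimes H$. By (3.3), we get the same vector if $U_{K\otimes K'}$ replaces $(1\otimes U_{K'})(U_K\otimes1)$. ∎

Passing to the opposite Hopf bimodule exchanges $\alpha$ with $\beta$ and $T_L$ with $T_R$, and reverses all tensor products. Let $\mathfrak n'$ and $\Lambda'$ be the objects attached to $T_R$ and $\nu\circ\beta^{-1}\circ T_R$. Let $E$ be the space $H$ with left action $n\mapsto J\beta(n^*)J$ and right action $\beta$, so that $E\otimes K=H\otimes K$ as Hilbert spaces. We obtain isometries $V_K:K\otimes E\to E\otimes K$ with
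$$(JfJ\otimes1)V_K\rho_{\Lambda'(b)}=\Gamma(b)\lambda_{J\Lambda'(f)}\qquad(b,f\in\mathfrak n').\tag{3.6}$$
The *surjective* maps $c^E_K=V_K^*$ make $E$ a corepresentation.

### 3.3. Square-integrable vectors

**Definition 3.4.** Let $X$ be a corepresentation. A vector $\eta\in X_l$ is *square-integrable* if there is a bounded operator $C_\eta:X\to F$ such that
$$c(\xi,\eta)\in\mathfrak n\quad\text{and}\quad C_\eta\xi=\Lambda(c(\xi,\eta))$$
for all $\xi$ in some subset of $X_r$ which is total in $X$.

By (2.1) and totality, we then have
$$JeJ\,C_\eta=\rho_\eta^*\,c_H\,\rho_{J\Lambda(e)}\qquad(e\in\mathfrak n).\tag{3.7}$$
In particular, $C_\eta$ is unique.

**Lemma 3.5.** *The operator $C_\eta$ is an intertwiner from $X$ to $F$.*

*Proof.* Left $N$-linearity follows from (3.7). Right linearity follows from (3.7) and (2.2), on replacing $e$ by $e\alpha(n^*)$.

Let $\xi$ belong to the total set of the definition, and let $v\in K$. We use (3.3), the definition of a coefficient on the module $K\otimes H$, multiplicativity and (3.7), in this order:
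$$\begin{aligned}
(1\otimes JeJ)U_K(C_\eta\xi\otimes v)&=\Gamma(c(\xi,\eta))(v\otimes J\Lambda(e))\\
&=\rho_\eta^*\,c_{K\otimes H}(\xi\otimes v\otimes J\Lambda(e))\\
&=(1\otimes\rho_\eta^*c_H\rho_{J\Lambda(e)})\,c_K(\xi\otimes v)\\
&=(1\otimes JeJ)(1\otimes C_\eta)\,c_K(\xi\otimes v).
\end{aligned}$$
It remains to cancel $1\otimes JeJ$. ∎

**Lemma 3.6.** *For $a\in\mathfrak n$ and $b\in\mathfrak n'$, the vector $\eta=\Lambda'(a^*b)$ of $E$ is square-integrable, and*
$$C_\eta=\rho_{\Lambda'(b)}^*V_H^*U_H\lambda_{\Lambda(a)}.$$
*In particular, the square-integrable vectors are total in $E$.*

*Proof.* The vectors $\xi=Jf^*Jv$, with $f\in\mathfrak n'$ and $v\in H_r$, form a generating subset of $E_r$. The adjoint of (3.6) gives
$$c^E(Jf^*Jv,\Lambda'(d))=(d^*)_{v,J\Lambda'(f)}\qquad(d\in\mathfrak n').\tag{3.8}$$
Take $d=a^*b$. Then $d^*=b^*a\in\mathfrak n$, so $c^E(\xi,\eta)\in\mathfrak n$. By (3.4),
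$$\Lambda(c^E(\xi,\eta))=\lambda_{J\Lambda'(f)}^*U_H(\Lambda(b^*a)\otimes v).\tag{3.9}$$
By (3.5), (3.6) and naturality, this vector equals
$$\lambda_{J\Lambda'(f)}^*\Gamma(b^*)U_H\lambda_{\Lambda(a)}v=\rho_{\Lambda'(b)}^*V_H^*(Jf^*J\otimes1)U_H\lambda_{\Lambda(a)}v=\rho_{\Lambda'(b)}^*V_H^*U_H\lambda_{\Lambda(a)}\xi .$$
∎

For a locally compact group, $C_\eta$ is the integral operator with kernel $\overline{b(st)}\,a(st)$, and its boundedness is Schur's test.

### 3.4. Unitarity

**Theorem 3.7.** *All $U_K$ and $V_K$ are unitary. The ranges of the operators $C_\eta:E\to F$ are total in $F$.*

*Proof.* Let $F_0$ be the closed span of these ranges. It is a sub-bimodule of $F$. Lemma 3.5 gives
$$U_K(C_\eta\otimes1)=(1\otimes C_\eta)V_K^* .$$
As $U_K$ is isometric and $V_K^*$ is surjective, it follows that
$$U_K(F_0\otimes K)=K\otimes F_0 .$$

The vectors (3.9) lie in $F_0$. The vectors $J\Lambda'(f)$ are total in $H$, and the vectors $\Lambda(b^*a)\otimes v$ are total in $F\otimes H$. Hence
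$$U_H(F\otimes H)\subset H\otimes F_0=U_H(F_0\otimes H).$$
So $F_0^\perp\otimes H=0$. Since $\alpha$ is faithful, $F_0=F$, and every $U_K$ is surjective. The opposite Hopf bimodule gives the result for $V_K$. ∎

### 3.5. Pseudo-multiplicativity

Let $\Sigma$ be the flip from $F\otimes H$ onto the relative tensor product $H\,{}_\alpha\!\otimes_{\hat\beta}H$ over $\nu^o$, and put $W=\Sigma U_H^*$. Following [EV, 5.6], $W$ is *pseudo-multiplicative* with respect to $\alpha,\hat\beta,\beta$ if
$$W(\alpha(m)\otimes\hat\beta(n))=(\beta(n)\otimes\alpha(m))W,\qquad W(\hat\beta(n)\otimes\beta(m))=(\hat\beta(n)\otimes\beta(m))W$$
for all $m,n\in N$, and
$$W_{12}W_{13}W_{23}=W_{23}W_{12}.$$
Here $W_{13}$ is $W$ acting on the first and third legs, brought together by flips.

**Theorem 3.8.** *Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf bimodule with left and right invariant n.s.f. operator-valued weights $T_L$ and $T_R$. For every n.s.f. weight $\nu$ on $N$, the operator $W$ defined from (3.2) is a pseudo-multiplicative unitary with respect to $\alpha,\hat\beta,\beta$, and*
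$$\Gamma(x)=W^*(1\otimes x)W\qquad(x\in M).$$
*The same holds for $T_R$ and the opposite Hopf bimodule.*

*Proof.* Theorem 3.7 and (3.5) give unitarity and the formula for $\Gamma$. The first commutation relation says that $U_H$ is a bimodule map. The second follows from naturality, applied to $\hat\beta(n)\in M'$, and from (3.5) with $x=\beta(m)$.

Let $K_0$ be the space $F\otimes H$, on which $x\in M$ acts as $x\otimes1$. By (3.5), the map $U_H:K_0\to H\otimes H$ is $M$-linear. Multiplicativity and naturality give
$$(1\otimes U_H)(U_H\otimes1)(1\otimes U_H)=U_{H\otimes H}(1\otimes U_H)=(U_H\otimes1)U_{K_0}.$$
The left side passes through the spaces
$$F\otimes F\otimes H\to F\otimes H\otimes H\to H\otimes F\otimes H\to H\otimes H\otimes H .$$
Number their legs $(3,2,1)$, $(3,1,2)$, $(1,3,2)$ and $(1,2,3)$. The left side is then $W_{23}^*W_{13}^*W_{12}^*$.

For $v\in H_l$, the map $\rho_v:H\to K_0$ is $M$-linear, so $U_{K_0}(1\otimes\rho_v)=(\rho_v\otimes1)U_H$. This says that $U_{K_0}=W_{23}^*$. The right side is therefore $W_{12}^*W_{23}^*$, and taking adjoints gives the pentagon. ∎

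## 4. Antipode

From now on, all corepresentations are unitary. The adjoint of an intertwiner is then an intertwiner. For $v\in K_l$ and $w\in K_r$, put $\pi_X(v,w)=\lambda_w^*c_K\rho_v\in B(X)$, so that
$$(c(\xi,\eta)v|w)=(\pi_X(v,w)\xi|\eta).\tag{4.1}$$
We write $\pi$ for $\pi_F$.

### 4.1. The operator $G$

**Proposition 4.1.** *Let $X$ run over all unitary corepresentations, and $\xi,\eta$ over the square-integrable vectors of $X$. The formula*
$$C_\eta\xi\longmapsto C_\xi\eta$$
*defines a closable, densely defined anti-linear operator on $H$. Its closure $G$ satisfies $G=G^{-1}$.*

*Proof.* For $p=(e,w)\in\mathfrak n\times H_r$, put $\hat p=Je^*Jw$ and $\pi_X(p)=\pi_X(J\Lambda(e),w)$. The adjoint of (3.7) gives
$$C_\eta^*\hat p=\pi_X(p)^*\eta .$$
Since $C_\eta^*$ is an intertwiner, $C_\eta^*\pi(p)=\pi_X(p)C_\eta^*$. Thus, for two such pairs $p$ and $q$,
$$(C_\eta\xi\,|\,\pi(p)\hat q)=(\pi_X(p)^*\xi\,|\,\pi_X(q)^*\eta)=(\pi(q)\hat p\,|\,C_\xi\eta).$$
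So every pair $(\zeta,\zeta')$ in the closed span of the pairs $(C_\eta\xi,C_\xi\eta)$ in $H\oplus\overline H$ satisfies $(\zeta|\pi(p)\hat q)=(\pi(q)\hat p|\zeta')$.

Suppose $\zeta=0$. The vectors $\hat p$ are total, so $\pi(q)^*\zeta'=0$ for all $q$. This means $\rho_{J\Lambda(e)}^*U_H^*(w\otimes\zeta')=0$ for all $e$ and $w$. Hence $w\otimes\zeta'=0$ for all $w\in H_r$, and $\zeta'=0$.

The closed span is therefore the graph of an anti-linear operator. It is stable under exchange of the two components, and its domain is dense by Lemma 3.6 and Theorem 3.7. ∎

Let $G=ID^{1/2}$ be the polar decomposition. Since $G=G^{-1}$, the operator $D$ is injective, $I$ is an anti-unitary involution, and $IDI=D^{-1}$. For $x\in B(H)$, put
$$\tau_t(x)=D^{-it}xD^{it},\qquad R(x)=Ix^*I .$$
Then $R^2=\mathrm{id}$ and $R\tau_t=\tau_tR$.

### 4.2. The commutation relation

If $Y$ and $X$ are unitary corepresentations, so is $Y\otimes X$, with $c_K=(c^Y_K\otimes1)(1\otimes c^X_K)$. Multiplicativity holds because $c^Y_K\otimes1\otimes1$ and $1\otimes1\otimes c^X_{K'}$ act on different legs. The coefficients multiply:
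$$c(\xi_1\otimes\xi,\eta_1\otimes\eta)=c^Y(\xi_1,\eta_1)\,c^X(\xi,\eta).\tag{4.2}$$

**Lemma 4.2.** *If $\eta_1\in Y_l$ and $\eta\in X$ is square-integrable, then $\eta_1\otimes\eta$ is square-integrable, and*
$$C_{\eta_1\otimes\eta}(\xi_1\otimes\xi)=c^Y(\xi_1,\eta_1)\,C_\eta\xi\qquad(\xi_1\in Y_r,\ \xi\in X).$$

*Proof.* The bounded operator $\rho_{\eta_1}^*c^Y_H(1\otimes C_\eta)$ sends $\xi_1\otimes\xi$ to the right side. It satisfies Definition 3.4 by (4.2), because $\mathfrak n$ is a left ideal. ∎

**Proposition 4.3.** *For every unitary corepresentation $Y$ and all $\xi_1,\eta_1\in Y_l\cap Y_r$,*
$$c^Y(\eta_1,\xi_1)\,G\subset G\,c^Y(\xi_1,\eta_1).$$

*Proof.* Apply the definition of $G$ to the square-integrable vectors $\xi_1\otimes\xi$ and $\eta_1\otimes\eta$. By Lemma 4.2, $G$ sends $c^Y(\xi_1,\eta_1)C_\eta\xi$ to $c^Y(\eta_1,\xi_1)C_\xi\eta$. The vectors $C_\eta\xi$ span a core for $G$. ∎

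### 4.3. Scaling group and co-involution

For $a,b\in\mathcal T^2$, put
$$[a,b]=c^F(\Lambda(a),J\Lambda(b)).$$
This expression is bilinear. By (3.3), $[a,e^*f]=\rho_{J\Lambda(f)}^*\Gamma(a)\rho_{J\Lambda(e)}$ for $e,f\in\mathcal T$. From this and (2.2) we get, for entire $m,n\in N$,
$$[a,b]^*=[a^*,b^*],\qquad[a\alpha(m),b\alpha(n)]=\beta(n)[a,b]\alpha(m).\tag{4.3}$$

**Proposition 4.4.** *For $a,b\in\mathcal T^2$ and $t\in\mathbb R$,*
$$\tau_t([a,b])=[\sigma_t(a),\sigma_t(b)],\qquad R([a,b])=[b,a].\tag{4.4}$$

*Proof.* Put $x_z=[\sigma_z(a),\sigma_z(b)]$ and $y_z=[\sigma_z(b),\sigma_z(a)]$. By 2.2, $x_z$ is bounded on horizontal strips. By (4.1), it is then entire.

Let $\xi=\Lambda(\sigma_z(a))$ and $\eta=J\Lambda(\sigma_z(b))$. Then $c^F(\xi,\eta)=x_z$, and (4.3) gives
$$c^F(\eta,\xi)=[\sigma_{z+i/2}(b)^*,\sigma_{z+i/2}(a)^*]=y_{z+i/2}^*.$$
Proposition 4.3, applied in both orders, yields
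$$y_{z+i/2}^*G\subset Gx_z,\qquad x_zG\subset Gy_{z+i/2}^* .\tag{4.5}$$
In the second inclusion, exchange $a$ and $b$ and take adjoints. This gives $x_{z+i/2}G^*\subset G^*y_z^*$. As $D=G^*G$, we obtain
$$x_{z+i}D\subset G^*y_{z+i/2}^*G\subset Dx_z .$$

Let $v$ and $w$ have compact spectral support for $\log D$. The entire function
$$z\longmapsto(x_zD^{-iz}v\,|\,D^{-i\bar z}w)$$
is bounded on horizontal strips and has period $i$. By Liouville's theorem it is constant, so $x_zD^{-iz}v=D^{-iz}x_0v$. For real $z$, this is the first formula.

For $z=i/2$, it combines with (4.5) to give
$$y_{i/2}^*ID^{1/2}v=ID^{1/2}x_0v=Ix_{i/2}D^{1/2}v .$$
Hence $R(x_{i/2})=y_{i/2}$. Replacing $a,b$ by $\sigma_{-i/2}(a),\sigma_{-i/2}(b)$ gives the second formula. ∎

### 4.4. The von Neumann algebra spanned by the coefficients

Let $A(X)$ be the weakly closed span of the coefficients of $X$, and put $A=A(F)$. By Lemma 2.1, $A$ is the weakly closed span of the elements $[a,b]$.

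**Lemma 4.5.** *$A$ is a unital von Neumann subalgebra of $M$. It equals $A(E)$, which is the weakly closed span of the elements $x_{v,w}$ with $x\in M$ and $v,w\in H_r$.*

*Proof.* We first show that $A(X)\subset A(Y)$ whenever the intertwiners $X\to Y$ have no common kernel. The products $s^*s'$ of such intertwiners span a non-degenerate $*$-algebra on $X$. This algebra contains a bounded net $(p_k)$ tending strongly to $1$. Since $c^X(s^*s'\xi,\eta)=c^Y(s'\xi,s\eta)$, the elements
$$c^X(p_k\xi,\eta)=\rho_\eta^*c^X_H(p_k\otimes1)\lambda_\xi$$
lie in $A(Y)$. They tend to $c^X(\xi,\eta)$.

By Theorem 3.7, this applies to the maps $C_\eta^*:F\to E$, so $A\subset A(E)$.

It also applies to the maps $C_\eta:X\to F$, provided the square-integrable vectors are total in $X$. Indeed, if all $C_\eta\xi$ vanish, (3.7) gives $\xi\otimes J\Lambda(e)=0$ for all $e\in\mathfrak n$. Then $\xi=0$, by Lemma 2.1 and (a). By Lemmas 3.6 and 4.2, we may take $X=E$ or $X=E\otimes E$.

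Thus $A=A(E)$, and (4.2) gives $AA\subset A(E\otimes E)\subset A$. By (4.3), $A$ is self-adjoint. The description of $A(E)$ follows from (3.8), Lemma 2.1 and the weak density of $\mathfrak n'$. Finally $A$ contains the elements $1_{v,w}=\alpha(\langle v,w\rangle)$, so it contains $1$. ∎

By (4.3) and (4.4), for $x=[a,b]$ and entire $m,n$,
$$\tau_t(\beta(n)x\alpha(m))=\beta(\sigma_t^\nu(n))\tau_t(x)\alpha(\sigma^\nu_t(m)),\qquad R(x\alpha(m))=\beta(m)R(x).$$
These identities extend to all $x\in A$. Taking $x=1$, we find
$$\tau_t\alpha=\alpha\sigma_t^\nu,\qquad\tau_t\beta=\beta\sigma_t^\nu,\qquad R\alpha=\beta .\tag{4.6}$$
So fact (d) applies to $I$ and to $\theta_t=D^{-it}$ on the bimodule $H$. Through (4.1), the formulas (4.4) become
$$\pi(\theta_tv,\theta_tw)=\Delta^{it}\pi(v,w)\Delta^{-it},\qquad\pi(Iw,Iv)=J\pi(v,w)^*J\tag{4.7}$$
for $v\in H_l$ and $w\in H_r$. For instance, the second comes from
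$$(\pi(Iw,Iv)\Lambda(a)|J\Lambda(b))=([a,b]Iw|Iv)=([b,a]v|w)=(\pi(v,w)\Lambda(b)|J\Lambda(a)).$$

The slices of $W$ and of $W^*$ are, by their definition,
$$\begin{aligned}
(\mathrm{id}*\omega_{\xi,\eta})(W)&=c^F(\eta,\xi)^*&&(\xi\in F_l,\ \eta\in F_r),\\
(\mathrm{id}*\omega_{\xi,\eta})(W^*)&=c^F(\xi,\eta)&&(\xi\in F_r,\ \eta\in F_l).
\end{aligned}\tag{4.8}$$

**Theorem 4.6.** *We have $A=M$. In particular, the slices $(\mathrm{id}*\omega_{\xi,\eta})(W)$ span a weakly dense subspace of $M$, and $\tau_t$ and $R$ preserve $M$.*

*Proof.* The first formula in (4.7) says that $U_H(\Delta^{it}\otimes\theta_t)=(\theta_t\otimes\Delta^{it})U_H$. Since $\Gamma(x)=U_H(x\otimes1)U_H^*$, it follows that
$$\Gamma(\sigma_t(x))=(\theta_t\otimes\Delta^{it})\Gamma(x)(\theta_t\otimes\Delta^{it})^*.$$
Hence $\sigma_t(x_{v,w})=(\sigma_t(x))_{\theta_tv,\theta_tw}$, and $A$ is $\sigma$-invariant.

The elements $a_{v,w}$ with $a\in\mathfrak n$ lie in $A\cap\mathfrak n$ and span a weakly dense subspace of $A$. So $\Phi$ is semi-finite on $A$. The closure of $\Lambda(A\cap\mathfrak n)$ contains the range of every $C_\eta:E\to F$, so it equals $H$. Takesaki's theorem gives $A=M$. The other assertions follow from (4.8) and (4.4). ∎

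### 4.5. Relations with the co-product

Let $\mathcal I$ be the anti-unitary $v\otimes v'\mapsto Iv'\otimes Iv$ of $H\otimes H$, and let $\varsigma$ be the flip of fiber products. The map $\tau_t\star\tau_t$ is conjugation by $\theta_t\otimes\theta_t$. The map $\varsigma\circ(R\star R)$ is $Z\mapsto\mathcal IZ^*\mathcal I$.

**Proposition 4.7.** *We have $\Gamma\circ\tau_t=(\tau_t\star\tau_t)\circ\Gamma$ and $\Gamma\circ R=\varsigma\circ(R\star R)\circ\Gamma$.*

*Proof.* By Theorem 4.6, it suffices to check both identities on $x=[a,b]$. Let $v,v'\in H_l$ and $w,w'\in H_r$, and put $Q=\pi(v',w')\pi(v,w)$. Multiplicativity gives $\pi(v\otimes v',w\otimes w')=Q$. So, by (4.1),
$$(\Gamma(x)(v\otimes v')|w\otimes w')=(Q\Lambda(a)|J\Lambda(b)).$$
By (4.7), the right side does not change when $\sigma_t$ is applied to $a,b$ and $\theta_t$ to the four vectors. This proves the first identity. Using (4.7) again,
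$$\begin{aligned}
(\mathcal I\Gamma(x)^*\mathcal I(v\otimes v')|w\otimes w')&=(\Gamma(x)(Iw'\otimes Iw)|Iv'\otimes Iv)\\
&=(JQ^*J\Lambda(a)|J\Lambda(b))=(Q\Lambda(b)|J\Lambda(a))\\
&=(\Gamma([b,a])(v\otimes v')|w\otimes w').
\end{aligned}$$
This proves the second. ∎

### 4.6. The antipode and its polar decomposition

The operator-valued weight $T_L$ is *$\beta$-adapted* with respect to $\nu$ if $\sigma_t\beta=\beta\sigma^\nu_{-t}$. An operator-valued weight $T$ to $\beta(N)$ is *$\alpha$-adapted* if $\sigma_t^{\nu\circ\beta^{-1}\circ T}\alpha=\alpha\sigma^\nu_t$. The data form a *measured quantum groupoid* in the sense of [L1] when $T_L$ and $T_R$ are both adapted. Only the last assertion below uses adaptedness.

**Theorem 4.8.** *Under the hypotheses of Theorem 3.8, and in particular for every measured quantum groupoid, there are a $*$-anti-automorphism $R$ of $M$ and a continuous one-parameter automorphism group $\tau$ of $M$, commuting with $R$, with the following properties.*

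1. *$R$ is a co-involution: $R^2=\mathrm{id}$, $R\circ\alpha=\beta$ and $\varsigma\circ(R\star R)\circ\Gamma=\Gamma\circ R$.*
2. *$\tau_t\circ\alpha=\alpha\circ\sigma_t^\nu$, $\tau_t\circ\beta=\beta\circ\sigma_t^\nu$ and $\Gamma\circ\tau_t=(\tau_t\star\tau_t)\circ\Gamma$.*
3. *The antipode $S=R\tau_{-i/2}$ is closed and densely defined. If $x\in\mathcal D(S)$, then $S(x)^*\in\mathcal D(S)$ and $S(S(x)^*)^*=x$.*
4. *For all $\xi,\eta\in F_l\cap F_r$, the slice $(\mathrm{id}*\omega_{\xi,\eta})(W)$ lies in $\mathcal D(S)$, and*
$$S\big((\mathrm{id}*\omega_{\xi,\eta})(W)\big)=(\mathrm{id}*\omega_{\xi,\eta})(W^*).$$
5. *$S$, $R$ and $\tau$ do not depend on $T_L$ or $T_R$.*
6. *$R\circ T_L\circ R$ is a right invariant n.s.f. operator-valued weight. It is $\alpha$-adapted with respect to $\nu$ if $T_L$ is $\beta$-adapted with respect to $\nu$.*

*Proof.* By Theorem 4.6, $R$ and $\tau_t$ restrict to $M$. Assertions 1 and 2 are (4.6) and Proposition 4.7.

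*Assertion 3.* Like every analytic generator, $\tau_{-i/2}$ is closed and densely defined, and satisfies $\tau_{-i/2}(\tau_{-i/2}(x)^*)=x^*$ on its domain. It commutes with the involution $R$, and the assertion follows.

*Assertion 4.* Let $x$ and $y$ be the slices of $W$ and of $W^*$. By (4.8) and Proposition 4.3, $x^*G\subset Gy$. Equivalently,
$$R(x)D^{1/2}\subset D^{1/2}y .$$
For $v,w$ of compact spectral support for $\log D$, consider the entire function $z\mapsto(R(x)D^{iz}v|D^{i\bar z}w)$. Its value at $t\in\mathbb R$ is $(\tau_t(R(x))v|w)$, and its value at $t-i/2$ is $(\tau_t(y)v|w)$. By the three lines theorem, it is bounded by $\max(\|x\|,\|y\|)\|v\|\|w\|$ between these two lines. So $R(x)\in\mathcal D(\tau_{-i/2})$ and $\tau_{-i/2}(R(x))=y$, that is, $S(x)=y$.

*Assertion 5.* The definition of $G$ does not involve $T_R$. Let $\tilde T_L$ be another left invariant n.s.f. operator-valued weight. Its fundamental isometries form a unitary corepresentation, to which Proposition 4.3 applies with the *same* operator $G$.

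The proof of Proposition 4.4 uses no other relation between $G$ and the corepresentation. So our $\tau$ and $R$ satisfy (4.4) for the brackets and the modular group built from $\tilde T_L$. The scaling group and the co-involution built from $\tilde T_L$ satisfy the same formulas. By Theorem 4.6 these brackets span a weakly dense subspace of $M$, so the two constructions agree.

*Assertion 6.* Put $T=RT_LR$. It is an n.s.f. operator-valued weight to $R(\alpha(N))=\beta(N)$. For $v\in H_l$ we have $\mathcal I\rho_v=\lambda_{Iv}I$. So, for $x\in\mathcal M_T^+$, assertion 1 and (3.1) give
$$T(\rho_v^*\Gamma(x)\rho_v)=RT_L\big(R(x)_{Iv,Iv}\big)=R\big(\lambda_{Iv}^*(T_L(R(x))\otimes1)\lambda_{Iv}\big)=\rho_v^*(1\otimes T(x))\rho_v .$$
This is right invariance.

Finally, $\nu\circ\beta^{-1}\circ T=\Phi\circ R$ has modular group $R\sigma_{-t}R$. If $T_L$ is $\beta$-adapted, then $R\sigma_{-t}R\alpha=R\beta\sigma^\nu_t=\alpha\sigma_t^\nu$. ∎

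**Remark 4.9.** Assertion 4 covers all vectors for which both slices (4.8) are defined, in particular those of $\Lambda(\mathcal T)$. The summary theorem of [L1] prints the Tomita algebra of an auxiliary weight $S_L$ at this place, whereas the proposition it summarizes uses that of the left invariant weight, as we do. It also prints $\tau_{i/2}$, whereas the antipode is defined in [L1] as $R\tau_{-i/2}$.
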